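\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\eps{\epsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\argmin}{argmin}

\title[Invariants from a noisy trajectory]{Entropy, dimension, and Lyapunov exponents from a single noisy trajectory}
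\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct one estimation scheme that recovers the main invariants of an unknown smooth dynamical system from a scalar time series corrupted by additive noise of unknown distribution. The system may be any ergodic measure of any $C^2$ diffeomorphism of a compact manifold, observed through a function that gives a delay embedding. No mixing condition, entropy bound, or model family is assumed. The noise may be the sum of an arbitrary finitely dependent stationary process and a colored Gaussian process, and it need not be small or integrable. The estimators converge almost surely to the entropy, to a function that encodes the nonzero Lyapunov exponents weighted by their Ledrappier--Young dimensions, and, for hyperbolic measures, to the Hausdorff dimension. For SRB measures they yield all positive exponents with their multiplicities. The proof combines blind deconvolution at a universal rate with an ergodic theorem for empirical entropies at exponentially small scales. Examples show that consistent estimation is impossible if smoothness is weakened to Lipschitz continuity, if the noise is merely exponentially mixing, or, in the case of dimension, if zero exponents are allowed.
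\end{abstract}

\maketitle

\section{Introduction}

A chaotic system is usually summarized by its entropy, its dimension, and its Lyapunov exponents. Computing these quantities from measurements has been a central goal of nonlinear time series analysis since the survey of Eckmann and Ruelle \cite{ER}. The basic difficulty is that all three are defined by limits at arbitrarily small scales, while measurement noise has a fixed scale. Moreover, the noise cannot in general be removed: Lalley \cite{La} showed that the trajectory of a hyperbolic system cannot be consistently recovered under Gaussian noise.

McGoff and Nobel \cite{MN} proved that a system can be identified from a noisy quantized trajectory when it belongs to a known compact family of zero entropy. Their argument rests on the disjointness of zero entropy systems from independent noise, and so it does not reach chaotic systems. In this paper we study smooth systems of arbitrary entropy, with no model family and no knowledge of the distribution of the noise.

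Our main contribution, Theorem \ref{Thm:Main}, is that the classical invariants can be estimated consistently in this generality. A single sequence of functions of the data converges almost surely to the entropy and to the dimension-weighted Lyapunov spectrum, for every ergodic measure of every $C^2$ diffeomorphism. When no exponent vanishes, it also recovers the Hausdorff dimension of the measure. The scheme is given neither the dimension of the state space nor any bound on the map or the noise.

The scheme has two stages. The \emph{deconvolution} stage estimates the empirical distribution of the unobserved, noise-free trajectory. It does so at a rate that is independent of the system, although the empirical distribution may approach the invariant measure arbitrarily slowly. The \emph{quantization} stage computes entropies of this estimate on fine grids. The grids must shrink on a schedule fixed in advance, and they may therefore be much finer than the scales at which the trajectory has equidistributed. Our second contribution is an ergodic theorem showing that the empirical entropies have the correct limits nonetheless. Our third is a set of examples marking the boundaries of the result.

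These results concern what can be estimated in principle. The tuning sequence is obtained by compactness, and we claim neither rates for the invariants nor computational efficiency.

The two stages are described in the next two sections. Applications appear in Section \ref{Sect:Applications}, and the negative results in Section \ref{Sect:Limits}.

\section{The deconvolution stage} \label{Sect:Deconv}

The observations are
\begin{equation} \label{Eqn:Model}
Y_j = g(f^j x) + U_j, \qquad j \geq 0,
\end{equation}
where every object on the right is unknown. We call the following three conditions the \emph{standing assumptions}.

\begin{enumerate}
\item[(A1)] The map $f$ is a $C^2$ diffeomorphism of a compact Riemannian manifold $M$ without boundary, and $\mu$ is an ergodic invariant Borel probability measure.
\item[(A2)] The function $g : M \to \R$ is Lipschitz, and for some $m_0$ the delay map $y \mapsto (g(y), \dots, g(f^{m_0-1}y))$ is bi-Lipschitz on $\supp \mu$.
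\item[(A3)] The noise is a sum $U = U' + U''$ of two independent stationary processes. The process $U'$ is finitely dependent, meaning that $(U'_j)_{j \leq l}$ and $(U'_j)_{j > l + m_1}$ are independent for some $m_1$ and all $l$. The process $U''$ is Gaussian, and $\Cov(U''_0,U''_j) = O(j^{-b})$ for some $b > 0$.
\end{enumerate}

Condition (A2) holds generically, by the embedding theorems of \cite{Ta,SYC}. Condition (A3) includes i.i.d.\ noise with any distribution whatsoever, Gaussian ARMA noise, and fractional Gaussian noise. Either summand may vanish.

Let $\N = \{0,1,\dots\}$, let $\tau$ be the left shift on $\R^{\N}$, and put $G(y) = (g(f^j y))_{j \geq 0}$. The law of the signal and its empirical law are
\[
\eta = G_* \mu \qquad \text{and} \qquad \eta_n = \frac1n \sum_{j=0}^{n-1} \delta_{G(f^j x)} .
\]
A constant can be moved from the signal to the noise, so we compare laws after centering. If $\nu$ is carried by a set of uniformly bounded sequences, let $\nu^\circ$ be the law obtained by subtracting $\int z_0 \, d\nu$ from every coordinate. We metrize weak convergence by
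\[
D(\nu,\nu') = \min \int \sum_{j \geq 0} 2^{-j-1} \min\{1, |z_j - z'_j|\},
\]
where the minimum is over couplings of $\nu$ and $\nu'$.

\begin{thm}[Deconvolution at a universal rate] \label{Thm:Deconv}
There exist numbers $\omega_n \in (0,1)$ tending to zero and Borel estimators $\hat\eta_n = \hat\eta_n(Y_0,\dots,Y_{n-1})$ with the following property. Under the standing assumptions there is a constant $B$ such that, for every $x \in \supp\mu$, with probability one and for all large $n$, the law $\hat\eta_n$ is carried by $[-B,B]^{\N}$ and
\[
D(\hat\eta_n^\circ, \eta_n^\circ) \leq \omega_n .
\]
The estimators take values in a fixed countable set of laws, each carried by uniformly bounded sequences.
\end{thm}

Neither $\omega_n$ nor $\hat\eta_n$ depends on $(M,f,\mu,g)$ or on the law of the noise. Since $\hat\eta_n$ takes countably many values, any statistic computed from it is measurable.

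By the ergodic theorem, $\hat\eta_n^\circ \to \eta^\circ$ for $\mu$-almost every $x$. This alone says little about the invariants, which are not weakly continuous: a chaotic measure can be a limit of periodic ones. What we will use is the quantitative comparison with $\eta_n$.

\section{Quantization} \label{Sect:Quant}

Let $h$ be the entropy of $(f,\mu)$, and let $\lambda_1 > \dots > \lambda_p$ be the distinct positive Lyapunov exponents, where $p = 0$ is allowed. Ledrappier and Young \cite{LY} attach to $\lambda_i$ a \emph{partial dimension} $\gamma_i$, which lies between zero and the multiplicity of $\lambda_i$, and they prove that $h = \sum_i \gamma_i \lambda_i$. The definition is recalled in Section \ref{Sect:LY}. Define
\[
\Phi^+(\alpha) = \sum_{i=1}^p \gamma_i \, (\lambda_i - \alpha)^+ , \qquad \alpha \geq 0,
\]
and let $\Phi^-$ be the corresponding function for $f^{-1}$. Thus $\Phi^\pm(0) = h$. The corners of $\Phi^+$ are the positive exponents that carry dimension, and its changes of slope are the partial dimensions.

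The measure $\mu$ is \emph{hyperbolic} if none of its exponents is zero. We write $\dim \mu$ for its Hausdorff dimension, the least Hausdorff dimension of a set of full measure.

A \emph{grid} on $M$ is a family $(\cP_t)_{t \geq 0}$ of finite Borel partitions with two properties. The atoms of $\cP_t$ have diameter at most $e^{-t}$, and there is a constant $C$ such that
\begin{equation} \label{Eqn:Grid}
\text{a set of diameter $\leq e^{a-t}$ meets at most $e^{C(1+a)}$ atoms of $\cP_t$}
\end{equation}
for all $a,t \geq 0$. One obtains a grid by embedding $M$ in Euclidean space and using cubes. Fix one, and write $H_\nu$ for Shannon entropy with respect to a measure $\nu$.

\begin{thm}[Empirical entropy at finite precision] \label{Thm:Entropy}
Assume \emph{(A1)}. Let $r,s,k$ be positive integers depending on $n$ such that
\[
r \to \infty, \qquad r = o(s), \qquad s = o(k), \qquad k = o(\log n), \qquad r \mid k ,
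\]
and let $a_n = O(n)$ be integers. Put
\[
\mu_n = \frac1n \sum_{j=a_n}^{a_n+n-1} \delta_{f^j x}, \qquad \cW = \bigvee_{0 \leq j < k/r} f^{-jr} \cP_s .
\]
Then for $\mu$-almost every $x$,
\[
\frac1k H_{\mu_n}(\cW \mid \cP_{\alpha k}) \longrightarrow \Phi^+(\alpha)
\]
uniformly for $\alpha$ in compact subsets of $[0,\infty)$. If $\mu$ is hyperbolic, then also $k^{-1} H_{\mu_n}(\cP_k) \to \dim\mu$ for $\mu$-almost every $x$.
\end{thm}

Thus $k\Phi^+(\alpha)$ is, to first order, the information in the next $k$ steps of the quantized trajectory that cannot be predicted from the present state known to precision $e^{-\alpha k}$. The conditions on the scales do not involve the system, and this is what makes a universal estimator possible.

\begin{defn} \label{Defn:Estimators}
For $n \geq 3$, let $m$ be the larger of $1$ and the integer part of $\min\{ \log\log n, \, (\log (1/\omega_n))^{1/5} \}$. Set $r = m^2$, $s = m^3$, and $k = m^4$. Let $\cC_t$ be the partition of $\R^{\N}$ according to the values of $\lfloor e^t z_0 \rfloor, \dots, \lfloor e^t z_{m-1} \rfloor$, and let $\cV = \bigvee_{0 \leq j < k/r} \tau^{-jr} \cC_s$. Define
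\begin{align*}
\hat\Phi_n^+(\alpha) &= k^{-1} H_{\hat\eta_n}(\cV \mid \cC_{\alpha k}), & \hat h_n &= \hat\Phi_n^+(0), \\
\hat\Phi_n^-(\alpha) &= k^{-1} H_{\hat\eta_n}(\cV \mid \tau^{-(k-r)} \cC_{\alpha k}), & \widehat{\dim}_n &= k^{-1} H_{\hat\eta_n}(\cC_k).
\end{align*}
\end{defn}

The following is the main result of the paper. It is proved in Section \ref{Sect:MainProof}.

\begin{thm}[Universal consistency] \label{Thm:Main}
Under the standing assumptions, for $\mu$-almost every $x$, the following hold with probability one.
\begin{enumerate}
\item $\hat h_n \to h$.
\item $\hat\Phi_n^\pm \to \Phi^\pm$ uniformly on compact subsets of $[0,\infty)$.
\item If $\mu$ is hyperbolic, then $\widehat{\dim}_n \to \dim\mu$.
\end{enumerate}
\end{thm}

\section{Applications} \label{Sect:Applications}

The standing assumptions are in force throughout this section, and all limits hold with probability one for $\mu$-almost every $x$.

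\subsection{Lyapunov exponents}

Let $\chi_1 \geq \chi_2 \geq \cdots$ be the exponents listed with multiplicity. Put $\chi_j^+ = \max\{\chi_j,0\}$, with $\chi_j^+ = 0$ for $j > \dim M$. We call $\mu$ an \emph{SRB measure} if its conditional measures on unstable manifolds are absolutely continuous. Zero exponents are permitted.

\begin{cor} \label{Cor:SRB}
Let $\hat S_{n,0} = 0$ and $\hat S_{n,j} = \inf_{\alpha \geq 0} \{ \hat\Phi_n^+(\alpha) + j\alpha \}$ for $j \geq 1$. If $\mu$ is an SRB measure, then $\hat S_{n,j} - \hat S_{n,j-1} \to \chi_j^+$ for every $j \geq 1$. If $\mu$ is absolutely continuous, the same formulas with $\hat\Phi_n^-$ recover the negative exponents.
\end{cor}

\begin{proof}
For an SRB measure $h = \sum_j \chi_j^+$ (see \cite{LY}), so each $\gamma_i$ equals the multiplicity of $\lambda_i$. Hence $\Phi^+(\alpha) = \sum_l (\chi_l - \alpha)^+$, and the minimum of $\Phi^+(\alpha) + j\alpha$ is $\chi_1^+ + \dots + \chi_j^+$. Since $\hat\Phi_n^+ \geq 0$, the infimum defining $\hat S_{n,j}$ may be restricted to $\alpha \leq \hat h_n$, and Theorem \ref{Thm:Main} applies. An absolutely continuous measure is SRB for both $f$ and $f^{-1}$.
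\end{proof}

In low dimension the SRB property is not needed. Suppose that $h > 0$ and that $f$ is a surface diffeomorphism or the time-one map of a three-dimensional flow. By Ruelle's inequality there is exactly one positive exponent $\lambda^+$ and one negative exponent $\lambda^-$. Hence $\Phi^\pm(\alpha) = h (1 - \alpha/|\lambda^\pm|)^+$, and
\[
2 \inf \{ \alpha : \hat\Phi_n^\pm(\alpha) \leq \hat h_n/2 \} \longrightarrow |\lambda^\pm| .
\]
An exponent that carries no dimension need not be determined by the data at all. For example, a fixed point produces a constant signal whatever its multipliers.

\subsection{Reconstruction of the attractor}

Fix $d \geq 1$ and let $A \subset \R^d$ be the support of $(z_0,\dots,z_{d-1})$ under $\eta^\circ$. For $d \geq m_0$ this is a bi-Lipschitz copy of $\supp\mu$. Put $\varrho_n = 1/\log(1/\omega_n)$. Let $\hat A_n$ be the set of centers of closed balls of radius $\varrho_n$ that have mass at least $\sqrt{\omega_n}$ under the corresponding marginal of $\hat\eta_n^\circ$.

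\begin{cor}
$\hat A_n \to A$ in the Hausdorff metric.
\end{cor}

\begin{proof}
Under an optimal coupling of $\hat\eta_n^\circ$ and $\eta_n^\circ$, the two $d$-vectors differ by more than $\varrho_n/2$ with probability $O(\omega_n/\varrho_n) = o(\sqrt{\omega_n})$. The marginal of $\eta_n^\circ$ is carried by a translate of $A$ by $o(1)$, so $\hat A_n$ lies within $o(1)$ of $A$. Conversely, a fixed ball centered on $A$ eventually has $\eta_n^\circ$-mass bounded below. It therefore meets a ball of radius $\varrho_n/2$ with mass at least $c\varrho_n^d$, and the center of that ball eventually belongs to $\hat A_n$. Compactness of $A$ completes the proof.
\end{proof}

\subsection{System identification in positive entropy}

Let $(f_\theta,g_\theta)$ be a jointly continuous family of maps and observation functions on a compact metric space, indexed by a compact metric space $\Theta$. For a law $\nu$, let $L_\theta(\nu)$ be the minimum of $D(\nu^\circ,\nu'^\circ)$ over the laws $\nu'$ of $(g_\theta(f_\theta^j y))_{j \geq 0}$ under $f_\theta$-invariant measures. Pairs consisting of a parameter and an invariant measure form a compact set, so $L_\theta(\nu)$ is lower semicontinuous in $\theta$. Also $\sup_\theta |L_\theta(\hat\eta_n) - L_\theta(\eta)| \leq D(\hat\eta_n^\circ,\eta^\circ) \to 0$. This gives the following counterpart of the identification theorem of \cite{MN}, with no restriction on entropy.

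\begin{cor}
Any minimizers $\hat\theta_n$ of $L_\theta(\hat\eta_n)$ converge to the set $\argmin_\theta L_\theta(\eta)$. If the family contains the true system, this set consists exactly of the parameters that can generate the law of the signal up to an additive constant.
\end{cor}

\section{Limits of inference} \label{Sect:Limits}

The next result, proved in the appendix, shows that the main hypotheses of Theorem \ref{Thm:Main} reflect obstacles faced by every estimator. Consistency is meant in the sense of that theorem.

\begin{prop} \label{Prop:Limits}
\leavevmode
\begin{enumerate}
\item No estimator of $\dim\mu$ is consistent for all ergodic measures of circle rotations under \emph{(A2)}, even with i.i.d.\ standard Gaussian noise.
\item If \emph{(A3)} is replaced by the condition that $U$ is stationary and strongly mixing at an exponential rate, then no estimator of $h$ is consistent.
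\item If $f$ is only assumed to be a bi-Lipschitz homeomorphism of a compact subset of the plane, then no estimator of $h$ is consistent under \emph{(A2)}, even with i.i.d.\ standard Gaussian noise.
\end{enumerate}
\end{prop}

The proof of Theorem \ref{Thm:Deconv} uses only the Lipschitz property of $f$. Part (3) therefore shows that deconvolution alone cannot yield Theorem \ref{Thm:Main}.

\section{Related work}

The survey \cite{MMP} lists the estimation of dimension, entropy, and exponents among the basic goals of inference for dynamical systems. The consistency results of \cite{MN,MN2} under noise concern families of zero entropy. The observations in \cite{MN} are binary labels subject to flips, whereas ours are real valued. Maximum likelihood in positive entropy is treated in \cite{MMNP}, for known parametric families under mixing and large deviation hypotheses.

The standard algorithms for dimension and exponents go back to \cite{GP,ER}. For noise-free data, Denker and Keller \cite{DK} and Serinko \cite{Se} analyzed correlation integrals under weak Bernoulli hypotheses, and Mera and Mor\'an \cite{MM} gave conditions for the convergence of the Eckmann--Ruelle algorithm. Smith \cite{Sm} studied the effect of noise on dimension estimates. Lalley \cite{La} and Lalley and Nobel \cite{LN} showed that expansive systems can be denoised when the noise is bounded and small. To our knowledge, Theorem \ref{Thm:Main} is new even for i.i.d.\ Gaussian noise of known variance.

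Gassiat, Le Corff and Leh\'ericy \cite{GLL,GLL2}, building on \cite{GR}, showed that dependence in a signal makes deconvolution possible when the noise is unknown. Our contrast function and the comparison of zero sets in Lemma \ref{Lemma:Ident} are adapted from their work. Theorem \ref{Thm:Deconv} adds a comparison with the empirical law at a universal rate, with no mixing of the signal and no known compact class containing it. It also allows dependent noise.

Ornstein and Weiss \cite{OW1} proved that the entropy of any finite-valued ergodic process can be estimated from its empirical block distributions. They later showed that it is essentially the only isomorphism invariant that can be estimated \cite{OW2}; see also \cite{GH}. Dimension and exponents escape that restriction because they depend on the metric. Theorem \ref{Thm:Entropy} is a smooth counterpart of their empirical entropy theorem. Its lower bound uses a leafwise version of the code length inequality known as Barron's lemma (see \cite{Sh}), and its upper bound uses a partition due to Ma\~n\'e \cite{Ma}.

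The heuristic relation between precision, dimension, and predictability appears in Farmer \cite{Fa}. Entropies of invariant measures at exponentially small scales were studied by Thieullen \cite{Th}, Ben Ovadia and Rodriguez Hertz \cite{BR}, and Dong and Qiao \cite{DQ}. Step 3 of our upper bound and our lower bound for dimension parallel arguments in \cite{BR}. Those works concern the invariant measure itself, while we need the corresponding statements along one orbit. The negative results use category and diagonal arguments in the style of \cite{OW2,GH}, and nested small horseshoes as in \cite{DN}.

\subsection{Organization of the proofs}

Section \ref{Sect:Background} collects notation and facts from smooth ergodic theory. Theorems \ref{Thm:Deconv}, \ref{Thm:Entropy}, and \ref{Thm:Main} are proved in Sections \ref{Sect:DeconvProof}, \ref{Sect:EntropyProof}, and \ref{Sect:MainProof}, in that order. The appendix contains the proof of Proposition \ref{Prop:Limits}.

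\section{Definitions and background} \label{Sect:Background}

Let $L \geq e$ be a Lipschitz constant for $f$ and $f^{-1}$. Balls are closed, and $C$ denotes constants that do not depend on $n$ or on the small parameter $\eps$.

\subsection{Entropy and empirical measures}

For a partition $\cP$, let $\cP(y)$ be the atom containing $y$, also called the label of $y$. Let $|\cP|$ be the number of non-empty atoms, and let $\cP_a^b = \bigvee_{j=a}^b f^{-j}\cP$. The conditional measures of $\mu$ on a measurable partition $\xi$ are denoted by $\mu_y^\xi$.

We use the following form of Fano's inequality. If the intersection of a set $E$ with each atom of $\cR$ meets at most $q$ atoms of $\cP$, then
\begin{equation} \label{Eqn:Fano}
H_\nu(\cP \mid \cR) \leq \log q + H_\nu(\{E,E^c\}) + \nu(E^c) \log|\cP| .
\end{equation}
Let $\mu_n$ be as in Theorem \ref{Thm:Entropy}. The ergodic theorem for $f$ and $f^{-1}$ shows that, for each $\psi \in L^1(\mu)$ and almost every $x$,
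\begin{equation} \label{Eqn:Birkhoff}
\max_{|j| \leq n} \Big| \int \psi \circ f^j \, d\mu_n - \int \psi \, d\mu \Big| \longrightarrow 0 .
\end{equation}

\begin{lemma} \label{Lemma:Balls}
Let $\xi$ be a measurable partition and put $b_t(y) = -\log \mu_y^\xi(B(y,e^{-t}))$. If $\limsup_{t \to \infty} b_t/t \leq \delta$ almost everywhere and $t_n \to \infty$, then $\limsup_n t_n^{-1} \int b_{t_n} \, d\mu_n \leq \delta$ for almost every $x$.
\end{lemma}

\begin{proof}
For $t \geq 1$ we have $B(y,e^{-t}) \supset \cP_t(y)$ and $|\cP_t| \leq e^{Ct}$. Hence $\mu\{b_t > (C+c)t\} \leq e^{-ct}$ for all $c > 0$. Summing over integers $t$ and using the monotonicity of $b_t$, we see that $\sup_{t \geq 1} b_t/t$ is integrable. Apply \eqref{Eqn:Birkhoff} to $\sup_{t \geq T} b_t/t$ and let $T \to \infty$.
\end{proof}

\subsection{The theory of Ledrappier and Young} \label{Sect:LY}

For $1 \leq i \leq p$ and almost every $y$, the set
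\[
W^i(y) = \Big\{ y' : \limsup_{l \to \infty} l^{-1} \log d(f^{-l}y, f^{-l}y') \leq -\lambda_i \Big\}
\]
is an immersed submanifold. We use the following results of \cite[Part II, Sections 7 and 9]{LY}.

\begin{enumerate}
\item[(L1)] There is a measurable partition $\xi_i$ such that $\xi_i(y) \subset W^i(y)$ contains a neighborhood of $y$ in $W^i(y)$, the partition $f^{-1}\xi_i$ refines $\xi_i$, and $\bigvee_{l \geq 0} f^{-l}\xi_i$ is the partition into points.
\item[(L2)] The measures $\mu_y^{\xi_i}$ have pointwise dimension almost everywhere equal to a constant $\delta_i$, in the intrinsic metric of the leaves. The partial dimensions are $\gamma_i = \delta_i - \delta_{i-1}$, where $\delta_0 = 0$.
\item[(L3)] The numbers $h_i = H_\mu(f^{-1}\xi_i \mid \xi_i)$ satisfy $h_i = \sum_{l \leq i} \gamma_l \lambda_l$, and $h_p = h$.
\end{enumerate}
With $h_0 = 0$, it follows that
\begin{equation} \label{Eqn:Legendre}
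\Phi^+(\alpha) = \max_{0 \leq i \leq p} (h_i - \alpha\delta_i).
\end{equation}
Write $\delta^+ = \delta_p$, and let $\delta^-$ be the corresponding number for $f^{-1}$. If $\mu$ is hyperbolic, Barreira, Pesin and Schmeling \cite{BPS} proved that, for almost every $y$,
\begin{equation} \label{Eqn:BPS}
\lim_{t \to \infty} -t^{-1} \log \mu(B(y,e^{-t})) = \delta^+ + \delta^- = \dim\mu .
\end{equation}

There is a countable partition $\cA_i$ of finite entropy such that $f^{-1}\xi_i = \xi_i \vee \cA_i$ modulo null sets. Indeed, number the atoms of $f^{-1}\xi_i$ within each atom of $\xi_i$ in order of decreasing conditional measure, and label each point by the resulting rank. The logarithm of the rank has integral at most $h_i$, which implies that the rank has finite entropy.

It is convenient to set $\lambda_0 = 1 + \log L$ and $\lambda_{p+1} = 0$. We let $\xi_0$ be the partition into points and $\cA_0$ the trivial partition.

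\subsection{Pairs of nearby orbits}

For points $y,y'$ write $d_j = d(f^j y, f^j y')$.

\begin{lemma} \label{Lemma:Orbits}
For every sufficiently small $\eps > 0$ there is a measurable function $\ell \geq 1$ with $\ell \circ f^{\pm 1} \leq e^\eps \ell$ such that the following holds for almost every $y$. If $y' \in M$ and $d_j \leq 1/\ell(f^j y)$ for $0 \leq j \leq N$, then for $0 \leq i \leq p$ and $0 \leq j \leq N$,
\[
d_j \leq \max \Big\{ \ell(y) \, e^{(\lambda_{i+1}+\eps) j} d_0, \ \ell(f^N y) \, e^{-(\lambda_i - \eps)(N-j)} d_N \Big\} .
\]
\end{lemma}

\begin{proof}
Use the Lyapunov charts of \cite[Part II, Section 8]{LY} with a parameter $\eps'$ much smaller than $\eps$. These are maps $\Psi_y$ with $\Psi_y(0) = y$, defined on balls of radius $1/l(y)$, where $l \geq 1$ and $l \circ f^{\pm1} \leq e^{\eps'} l$. They satisfy
\[
C^{-1} d(\Psi_y v, \Psi_y w) \leq |v-w| \leq l(y) \, d(\Psi_y v, \Psi_y w),
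\]
the norm being the maximum of the norms of the Oseledets components. In the charts, $f$ is the sum of an $\eps'$-Lipschitz map vanishing at zero and a block diagonal linear map. The block with exponent $\lambda$ multiplies norms by factors between $e^{\lambda - \eps'}$ and $e^{\lambda + \eps'}$.

Take $\ell$ to be a large constant multiple of $l^2$, so that the points $v_j = \Psi_{f^j y}^{-1}(f^j y')$ are defined and form an orbit of the chart maps. Write $v_j = (v'_j,v''_j)$, where $v'_j$ collects the components with exponents $\lambda_1,\dots,\lambda_i$. Then $|v''_{j+1}| \leq e^{\lambda_{i+1}+\eps}|v_j|$ for all $j < N$. If $|v'_j| \geq |v''_j|$, then
\[
|v'_{j+1}| \geq e^{\lambda_i - \eps}|v_j| \geq |v''_{j+1}| .
\]
In that case the inequality persists up to time $N$, and $|v_N| \geq e^{(\lambda_i-\eps)(N-j)}|v_j|$. Otherwise it fails at all times up to $j$, and $|v_j| \leq e^{(\lambda_{i+1}+\eps)j}|v_0|$. Returning to the Riemannian metric gives the result.
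\end{proof}

\begin{lemma} \label{Lemma:Leaf}
There is a set of full measure on which the following holds. Let $0 \leq i \leq p$, and let $\eps > 0$ be small enough that $\eps < 1$ and $\lambda_i - \eps > \lambda_{i+1}$. If $y$ and $y'$ have the same $\cA_i$-labels at all negative times and $d_{-l} \leq e^{-(\lambda_i - \eps) l}$ for all $l \geq 0$, then $y' \in \xi_i(y)$.
\end{lemma}

\begin{proof}
If $i = 0$, then $d_0 \leq L^l d_{-l} \to 0$. Suppose that $i \geq 1$. Apply Lemma \ref{Lemma:Orbits} with a much smaller parameter $\eps'$ on the time interval $[-N,-l_0]$, where $l_0$ is large. As $N \to \infty$ the first term of the maximum vanishes, leaving $d_{-l} \leq e^{-(\lambda_i-\eps')(l-l_0)}$. Letting $\eps' \to 0$ along a sequence shows that $y' \in W^i(y)$.

The leafwise distance between $f^{-l}y$ and $f^{-l}y'$ therefore tends to zero. By (L1) and Poincar\'e recurrence, $\xi_i(f^{-l}y)$ contains a leafwise ball of fixed radius about $f^{-l}y$ for infinitely many $l$. Hence $f^{-l}y' \in \xi_i(f^{-l}y)$ for some $l$. Since $f^{-1}\xi_i = \xi_i \vee \cA_i$ and the labels agree, this relation propagates forward to time zero.
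\end{proof}

\section{The Deconvolution Theorem} \label{Sect:DeconvProof}

In this section $m$ and $k$ are free indices, unrelated to Definition \ref{Defn:Estimators}. Let $\cK_m$ be the set of laws $\nu$ on $[-m,m]^{\N}$ such that
\[
|z_{j+m} - z'_{j+m}| \leq m \max_{0 \leq l < m} |z_{j+l} - z'_{j+l}|
\]
for all $z,z' \in \supp\nu$ and $j \geq 0$. These sets increase with $m$. They are compact, because the condition says that $\nu \otimes \nu$ is carried by a certain closed set.

For $u,v \in \R^k$ and a sequence $z$, put
\[
[u,v;z]_j = \sum_{l=0}^{k-1} ( u_l z_{j+l} + v_l z_{j+2k+l} ), \qquad \phi_{\nu,k}(u,v) = \int e^{\mathrm{i} [u,v;z]_0} \, d\nu(z).
\]
For functions $\phi,\psi$ on $\R^{2k}$ and a real $k \times k$ matrix $\Gamma$, define
\begin{multline*}
R(\phi,\psi,\Gamma)(u,v) = \psi(u,v) \, \phi(u,0) \, \phi(0,v) \\ - e^{-u \cdot \Gamma v} \, \phi(u,v) \, \psi(u,0) \, \psi(0,v).
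\end{multline*}
We write $\|\Gamma\|$ for the largest absolute value of an entry of $\Gamma$.

\begin{lemma} \label{Lemma:Ident}
Let $\nu,\nu' \in \cK_m$ be shift invariant and let $k = m+1$. If $R(\phi_{\nu,k},\phi_{\nu',k},\Gamma)$ vanishes near the origin for some $\Gamma$, then $\nu^\circ = \nu'^\circ$.
\end{lemma}

\begin{proof}
Write $\phi$ and $\psi$ for the two characteristic functions. They are entire, so $R(\phi,\psi,\Gamma) = 0$ on $\C^{2k}$. Fix $v_0 \in \C^k$. Under $\nu$, the block $(z_{2k},\dots,z_{3k-1})$ is a function of the block $(z_0,\dots,z_{k-1})$. Thus $u \mapsto \phi(u,v_0)$ is the Fourier transform of a complex measure that has a nowhere vanishing density with respect to the law of the first block. It is therefore not identically zero, and we may choose $u$ with $\phi(u,v_0)\psi(u,0) \neq 0$.

The equation $R = 0$ now shows that $\psi(0,\cdot)/\phi(0,\cdot)$ extends holomorphically near $v_0$. Since $v_0$ was arbitrary, this ratio is entire. Interchanging $\nu$ and $\nu'$ and replacing $\Gamma$ by $-\Gamma$ shows that its reciprocal is entire too.

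For $w \in \R^k$, the functions $t \mapsto \phi(0,tw)$ and $t \mapsto \psi(0,tw)$ are therefore entire of exponential type, have the same zeros with multiplicity, and equal one at the origin. By Hadamard's factorization theorem their ratio is $e^{ct}$. Differentiation at zero gives $c = \mathrm{i} \, w \cdot a$, where $a$ is the difference of the mean vectors. So the laws of the second block differ by a translation. By stationarity, $\nu^\circ$ and $\nu'^\circ$ have the same $(m+1)$-dimensional marginal. This marginal is supported on the graph of a function of the first $m$ coordinates, and that function generates the entire sequence under both laws.
\end{proof}

For $m,l \geq 1$ and $\vartheta > 0$, let $\omega_{m,l}(\vartheta)$ be the supremum of $D(\nu^\circ,\nu'^\circ)$ over all $\nu,\nu' \in \cK_m$ such that $D(\nu,\tau_*\nu) \leq \vartheta$, $D(\nu',\tau_*\nu') \leq \vartheta$, and, with $k = m+1$,
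\[
\min_{\|\Gamma\| \leq 2m} \int_{[-1/l,1/l]^{2k}} |R(\phi_{\nu,k},\phi_{\nu',k},\Gamma)| \leq \vartheta .
\]
By compactness and Lemma \ref{Lemma:Ident}, $\omega_{m,l}(\vartheta) \to 0$ as $\vartheta \to 0$. Put $\vartheta_n = 1/\log n$. There are only countably many pairs $(m,l)$, so a diagonal argument gives $\omega_n \in (0,1)$ with $\omega_n \to 0$ and, for each pair,
\begin{equation} \label{Eqn:Diagonal}
\omega_{m,l}(\sqrt{\vartheta_n}) \leq \omega_n \quad \text{for all large } n .
\end{equation}

\begin{proof}[Proof of Theorem \ref{Thm:Deconv}]
Let $\psi_{n,k}(u,v) = n^{-1} \sum_{j=0}^{n-3k} e^{\mathrm{i}[u,v;Y]_j}$, and let $\langle \cdot \rangle_k$ denote the average over $[-1/k,1/k]^{2k}$. On this cube $|u \cdot \Gamma v| \leq \|\Gamma\|$. Hence
\[
\Delta_{m,n}(\nu) = D(\nu,\tau_*\nu) + \sum_{k > m} 2^{-k} \min_{\|\Gamma\| \leq m} \big\langle |R(\phi_{\nu,k},\psi_{n,k},\Gamma)| \big\rangle_k
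\]
is continuous in $\nu \in \cK_m$ and in the data. Fix a dense sequence in each $\cK_m$. Take the least $m$ for which some member of its sequence satisfies $\Delta_{m,n} < \vartheta_n$, and let $\hat\eta_n$ be the first such member. If there is no such $m$, let $\hat\eta_n$ be the point mass at zero.

Now fix a system, a noise process, and $x \in \supp\mu$. By (A2), we may choose $m$ such that $\eta_n \in \cK_m$ for all $n$. We also require $m \geq m_1$ and $m \geq \Var U''_0$. This choice does not depend on $x$. Let $q_k(u,v) = \E \, e^{\mathrm{i}[u,v;U]_0}$. For $k > m$, condition (A3) gives
\[
q_k(u,v) = q_k(u,0) \, q_k(0,v) \, e^{-u \cdot \Gamma_k v},
\]
where $\Gamma_k$ is the cross covariance matrix of the two Gaussian blocks and $\|\Gamma_k\| \leq m$. Consequently
\begin{equation} \label{Eqn:Factor}
R(\phi, q_k\psi, \Gamma) = q_k \, R(\phi,\psi,\Gamma - \Gamma_k).
\end{equation}

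We next bound the sampling error $e_{n,k} = \psi_{n,k} - q_k \phi_{\eta_n,k}$. Let
\[
E_n = \sum_{k \geq 1} 2^{-k} \big\langle |e_{n,k}(u,v)| + |e_{n,k}(u,0)| + |e_{n,k}(0,v)| \big\rangle_k .
\]
Up to an error $O(k/n)$, the function $e_{n,k}$ is an average of the centered variables $X_j = e^{\mathrm{i}[u,v;U]_j} - q_k$ with deterministic coefficients of modulus one. If $|j-j'| > 3k+m$, the finitely dependent parts of $X_j$ and $X_{j'}$ are independent. Let $\sigma^2$ be the variance of $[u,v;U'']_j$, and let $c$ be its covariance with $[u,v;U'']_{j'}$. Then, on the cube,
\[
|\E \, X_j \overline{X_{j'}}| \leq e^{-\sigma^2} |e^c - 1| \leq |c| \leq C(|j-j'|-3k)^{-b}.
\]
We may assume $b < 1$. It follows that $\E |e_{n,k}| \leq Ck n^{-b/2}$, and so $\E E_n \leq C n^{-b/2}$.

Choose an integer $a > 8/b$. By Markov's inequality and the Borel--Cantelli lemma, almost surely $E_n \leq n^{-b/4}$ for all large $n$ of the form $j^a$. Since $|E_{n+1} - E_n| \leq C/n$, we conclude that $E_n = O(n^{-1/a}) = o(\vartheta_n)$ almost surely.

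For $\|\Gamma\| \leq m$, replacing $\psi_{n,k}$ by $q_k\phi_{\eta_n,k}$ changes the sum in $\Delta_{m,n}$ by at most $CE_n$. Taking $\Gamma = \Gamma_k$ in \eqref{Eqn:Factor} therefore gives $\Delta_{m,n}(\eta_n) \leq 1/n + CE_n < \vartheta_n$ for large $n$. So the index selected by the estimator is eventually at most $m$. In particular $\hat\eta_n \in \cK_m$ and $D(\hat\eta_n,\tau_*\hat\eta_n) < \vartheta_n$.

The term $k = m+1$ occurs in the selected contrast. By \eqref{Eqn:Factor}, there is a matrix $\Gamma$ with $\|\Gamma\| \leq 2m$ such that
\[
\big\langle |q_k| \, |R(\phi_{\hat\eta_n,k},\phi_{\eta_n,k},\Gamma)| \big\rangle_k \leq C\vartheta_n .
\]
Choose $l \geq k$ such that $|q_k| \geq 1/2$ on $[-1/l,1/l]^{2k}$. For large $n$ we obtain $D(\hat\eta_n^\circ,\eta_n^\circ) \leq \omega_{m,l}(\sqrt{\vartheta_n})$. The theorem follows from \eqref{Eqn:Diagonal}, with $B = m$.
\end{proof}

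\section{The Empirical Entropy Theorem} \label{Sect:EntropyProof}

We use the notation of Theorem \ref{Thm:Entropy}. Each atom of $\cP_s$ is mapped by $f^r$ to a set of diameter at most $L^r e^{-s}$. By \eqref{Eqn:Grid}, for every multiple $N$ of $r$,
\begin{equation} \label{Eqn:Count}
\Big| \bigvee_{0 \leq j < N/r} f^{-jr}\cP_s \Big| \leq e^{C(s+N)} .
\end{equation}
In the next two subsections $\alpha > 0$ is fixed.

\subsection{The lower bound}

Along a leaf of $W^i$, the orbit produces $kh_i$ units of information in $k$ steps. An observer who knows the leaf can describe the present state to precision $e^{-\alpha k}$ with $\alpha k\delta_i$ units. The remainder must appear in the conditional entropy.

\begin{prop} \label{Prop:Lower}
For almost every $x$, we have \[\liminf_n k^{-1} H_{\mu_n}(\cW \mid \cP_{\alpha k}) \geq \Phi^+(\alpha).\]
\end{prop}

\begin{proof}
By \eqref{Eqn:Legendre}, it suffices to prove the bound $h_i - \alpha\delta_i$ for $1 \leq i \leq p$. Write $\xi = \xi_i$, $\cA = \cA_i$, and $t = \alpha k$, and let $b_t$ be as in Lemma \ref{Lemma:Balls}. Put $I(y) = -\log \mu_y^\xi(\cA(y))$. Then $\int I \, d\mu = h_i$. Since $\xi \vee \cA_0^{j-1} = f^{-j}\xi$, we also have
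\begin{equation} \label{Eqn:Chain}
-\log \mu_y^\xi(\cA_0^{k-1}(y)) = \sum_{j<k} I(f^j y).
\end{equation}

Fix $\eps > 0$ and discard the null atoms of $\cA$. There are probability vectors $\kappa(\cdot \mid y)$ on $\cA$ such that the functions $y \mapsto \log\kappa(A \mid y)$ are uniformly equicontinuous and
\[
- \int \log \kappa(\cA(y) \mid y) \, d\mu(y) \leq \eps .
\]
To construct them, choose compact subsets of finitely many atoms, and a continuous partition of unity $\kappa_0(A \mid \cdot)$ indexed by those atoms and equal to one on the corresponding compact sets. Put $\kappa(A \mid y) = (1-\theta)\kappa_0(A \mid y) + \theta\mu(A)$. First take $\theta$ small. Then take the union of the compact sets to have measure close to one, and use $H_\mu(\cA) < \infty$.

Choose a point $y_w$ in each non-empty atom $w$ of $\cW$, and define a probability vector on words by $\kappa_w(A_0,\dots,A_{k-1}) = \prod_{j<k} \kappa(A_j \mid f^j y_w)$. If $y \in w$ and $0 \leq j < k$, then $d(f^j y,f^j y_w) \leq L^r e^{-s} \to 0$. Hence, for large $n$,
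\begin{equation} \label{Eqn:Kappa}
\log \kappa_{\cW(y)}(\cA_0^{k-1}(y)) \geq \sum_{j<k} \log\kappa(\cA(f^j y) \mid f^j y) - \eps k .
\end{equation}

For $v \in \cP_t$, let $v^+$ be its closed $e^{-t}$-neighborhood. By \eqref{Eqn:Grid}, each point lies in at most $C_0$ of these sets, for a constant $C_0$. Given a stochastic matrix $\pi(w \mid v)$, define
\[
R_\pi(y) = \frac{ \sum_{v,w} \mu_y^\xi(v^+) \, \pi(w \mid v) \, \kappa_w(\cA_0^{k-1}(y)) }{ C_0 \, \mu_y^\xi(\cA_0^{k-1}(y)) } .
\]
This function is measurable with respect to $f^{-k}\xi$. Summing over words shows that its conditional expectation given $\xi$ is at most one. The partitions $f^{-jk}\xi$ increase with $j$, so any product of the functions $R_\pi \circ f^j$ along a finite progression of step $k$ has integral at most one.

Let $\pi_n$ be the conditional distribution of $\cW$ given $\cP_t$ under $\mu_n$, taken to be uniform on null atoms. By \eqref{Eqn:Count}, $|\cP_t| \, |\cW| \leq e^{Ck} = n^{o(1)}$. Thus $\pi_n$ belongs to a deterministic set of at most $(n+1)^{n^{o(1)}}$ matrices. Split $[a_n,a_n+n)$ into $k$ progressions of step $k$. By Markov's inequality, the set of $x$ for which one of the products exceeds $e^{\sqrt n}$, for some progression and some matrix, has measure at most $k(n+1)^{n^{o(1)}} e^{-\sqrt n}$. This is summable. Therefore, for almost every $x$ and all large $n$,
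\begin{equation} \label{Eqn:Code}
\int \log R_{\pi_n} \, d\mu_n \leq k/\sqrt n .
\end{equation}

Now keep only the term with $v = \cP_t(y)$ and $w = \cW(y)$ in $R_{\pi_n}(y)$. Put $F(y) = I(y) + \log\kappa(\cA(y) \mid y)$, so that $\int F \, d\mu \geq h_i - \eps$. By \eqref{Eqn:Chain} and \eqref{Eqn:Kappa},
\[
\log R_{\pi_n}(y) \geq \log\pi_n(\cW(y) \mid \cP_t(y)) - b_t(y) + \sum_{j<k} F(f^j y) - \eps k - \log C_0 .
\]
Integrate with respect to $\mu_n$, and use \eqref{Eqn:Birkhoff} and \eqref{Eqn:Code}. This gives
\[
k^{-1} H_{\mu_n}(\cW \mid \cP_t) \geq h_i - 2\eps - k^{-1} \int b_t \, d\mu_n - o(1).
\]
Ambient balls contain leafwise balls, so (L2) allows us to apply Lemma \ref{Lemma:Balls} with $\delta = \delta_i$. Finally let $\eps \to 0$ along a sequence.
\end{proof}

\subsection{The upper bound}

An initial error of size $e^{-\alpha k}$ becomes visible in a direction with exponent $\lambda_i$ only after time $\alpha k/\lambda_i$. We show that until then, this direction contributes no entropy.

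\begin{prop} \label{Prop:Upper}
For almost every $x$, we have \[\limsup_n k^{-1} H_{\mu_n}(\cW \mid \cP_{\alpha k}) \leq \Phi^+(\alpha).\]
\end{prop}

\begin{proof}
Fix a small $\eps < \alpha/2$, and let $\ell$ be given by Lemma \ref{Lemma:Orbits}.

\smallskip
\emph{Step 1: a partition adapted to the charts.}
Choose $\ell_0$ such that $\Lambda = \{\ell \leq \ell_0\}$ has positive measure. Partition $\Lambda$ according to the first return time $q$. Subdivide each piece by $\cP_{t(q)}$, where $t(q) = \log\ell_0 + q(\eps + \log L)$, and add $M \setminus \Lambda$ as one more atom. The return time is integrable and $\log|\cP_t| \leq C(1+t)$, so this partition has finite entropy. Let $\cQ$ be its join with $\cA_1,\dots,\cA_p$.

Let $T(y) \geq 0$ be the first entrance time into $\Lambda$, and put $\rho(y) = (Le^\eps)^{-T(y)}/\ell(y)$. Then the following holds.
\begin{enumerate}
\item[$(*)$] If $d_0 \leq \rho(y)$ and $y' \in \cQ_0^{N-1}(y)$, then $d_j \leq 1/\ell(f^j y)$ for $0 \leq j \leq N$.
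\end{enumerate}
For $j \leq T(y)$ this follows from the definition of $\rho$. For larger $j$, consider the last visit to $\Lambda$ before time $j$, and let $q$ be its return time. Then $d_j \leq L^q e^{-t(q)} = \ell_0^{-1} e^{-\eps q} \leq 1/\ell(f^j y)$.

Put $\cQ^- = \bigvee_{l \geq 1} f^l\cQ$. Since $f^{-j}\xi_i$ refines $\xi_i$, the chain rule gives
\[
N H_\mu(\cQ \mid \xi_i \vee \cQ^-) \leq H_\mu(\cQ_0^{N-1} \mid \xi_i) \leq N h_i + \sum_{l=1}^N H_\mu(\cQ \mid f^{-l}\xi_i).
\]
The last sum is $o(N)$ by (L1), so $H_\mu(\cQ \mid \xi_i \vee \cQ^-) \leq h_i$. By martingale convergence, for each $0 \leq i \leq p$ there is a finite partition $\zeta_i$, coarser than $\xi_i \vee \cQ^-$, such that
\begin{equation} \label{Eqn:Zeta}
H_\mu(\cQ \mid \zeta_i) \leq h_i + \eps .
\end{equation}

By Lusin's theorem, choose a compact set $K$ within all the preceding sets of full measure, on which $\rho \geq \rho_0 > 0$ and on which the labels of each $\zeta_i$ and each $f^l\cQ$, $l \geq 1$, are locally constant. Note that $\ell \leq 1/\rho_0$ on $K$. We take $\mu(K^c) < \eps$, and so small that the last two terms of \eqref{Eqn:Fano}, with $\cP = \zeta_i$, have sum less than $\eps$ whenever $\nu(E^c) \leq 2\mu(K^c) + o(1)$.

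There is an integer $J$ with the following property.
\begin{enumerate}
\item[$(**)$] If $y,y' \in K$, $y' \in \cQ_{-J}^{-1}(y)$, and $d_{-l} \leq e^{-(\lambda_i-\eps)l}$ for $0 \leq l \leq J$, then $\zeta_i(y) = \zeta_i(y')$.
\end{enumerate}
Otherwise, compactness would give a pair in $K$ with different $\zeta_i$-labels that satisfies these conditions for every $J$. By Lemma \ref{Lemma:Leaf}, that pair would lie in one atom of $\xi_i \vee \cQ^-$, a contradiction.

\smallskip
\emph{Step 2: prediction of the labels.}
For $0 \leq j < k$, let $i(j)$ be the least $i \in \{0,\dots,p\}$ such that $(\lambda_{i+1} + 2\eps) j \leq \alpha k$. It exists because $\lambda_{p+1} = 0$ and $2\eps < \alpha$. Fix $J \leq j < k$ and write $i = i(j)$.

Suppose that $y,y' \in K \cap f^{-j}K$ lie in one atom of $\cP_{\alpha k} \vee \cQ_0^{j-1}$. For large $n$, property $(*)$ and Lemma \ref{Lemma:Orbits} with $N = j$ give
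\[
d_{j-l} \leq \max \big\{ \rho_0^{-1} e^{(\lambda_{i+1}+\eps)j - \alpha k}, \ e^{-(\lambda_i-\eps)l} \big\}, \qquad 0 \leq l \leq J .
\]
The first term is at most $\rho_0^{-1} \exp(-\eps\alpha k/(\lambda_0+2\eps))$. This is eventually smaller than the second term, uniformly in $j$ and $l$. By $(**)$, the points $f^j y$ and $f^j y'$ have the same $\zeta_i$-label. Hence \eqref{Eqn:Fano} and \eqref{Eqn:Birkhoff} give
\[
H_{\mu_n}(f^{-j}\zeta_i \mid \cP_{\alpha k} \vee \cQ_0^{j-1}) \leq \eps
\]
for large $n$, uniformly in $j$.

Let $I_i(y) = -\log\mu(\cQ(y) \mid \zeta_i(y))$. By Gibbs' inequality, \eqref{Eqn:Birkhoff}, and \eqref{Eqn:Zeta}, we also have, for large $n$ and uniformly in $j$,
\[
H_{\mu_n}(f^{-j}\cQ \mid f^{-j}\zeta_i) \leq \int I_i \circ f^j \, d\mu_n \leq h_i + 2\eps .
\]
The same argument shows that $H_{\mu_n}(\cQ_0^{J-1})$ is bounded. Therefore
\[
H_{\mu_n}(\cQ_0^{k-1} \mid \cP_{\alpha k}) \leq \sum_{j<k} h_{i(j)} + 3\eps k + O(1).
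\]
For $i \geq 1$, we have $i(j) \geq i$ exactly when $(\lambda_i + 2\eps) j > \alpha k$. Using (L3), we obtain
\begin{align} \label{Eqn:Labels}
\limsup_n \frac1k H_{\mu_n}(\cQ_0^{k-1} \mid \cP_{\alpha k}) &\leq \sum_{i=1}^p \gamma_i\lambda_i \Big( 1 - \frac{\alpha}{\lambda_i + 2\eps} \Big)^+ + 3\eps \\
&\leq \Phi^+(\alpha) + C\eps . \notag
\end{align}

\smallskip
\emph{Step 3: passage to the fine grid.}
Let $N = r\lfloor s/(\eps r) \rfloor$. Then $N = o(k)$, and $\eps N \leq s \leq 2\eps N$ for large $n$. Divide $[0,k)$ into blocks $[a,a+N)$ and a remainder of length less than $N$. By \eqref{Eqn:Count}, the remainder contributes $o(k)$ to the entropy of $\cW$. For a full block, let
\[
\cW_a = \bigvee_{0 \leq j < N/r} f^{-a-jr}\cP_s, \qquad \cR_a = f^{-a}\cP_{3s} \vee f^{-a-N}\cP_{3s}.
\]
We have $\log|\cR_a| \leq C\eps N$ and $\log|\cW_a| \leq CN$.

Suppose that $y,y' \in f^{-a}K$ lie in one atom of $\cR_a \vee \cQ_a^{a+N-1}$. By $(*)$ and Lemma \ref{Lemma:Orbits} with $i = p$, for large $n$,
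\[
d_{a+j} \leq \rho_0^{-1} e^{\eps N} e^{-3s} \leq e^{-s}, \qquad 0 \leq j \leq N .
\]
The part of such an atom in $f^{-a}K$ therefore meets at most $e^{CN/r}$ atoms of $\cW_a$. By \eqref{Eqn:Fano} and \eqref{Eqn:Birkhoff},
\[
H_{\mu_n}(\cW_a \mid \cQ_0^{k-1}) \leq C\eps N + CN/r + \log 2 + C\eps N
\]
for large $n$, uniformly in $a$. Summing over the blocks gives $H_{\mu_n}(\cW \mid \cQ_0^{k-1}) \leq C\eps k + o(k)$. Combine this with \eqref{Eqn:Labels} and let $\eps \to 0$ along a sequence.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{Thm:Entropy}]
Propositions \ref{Prop:Lower} and \ref{Prop:Upper} give convergence for all rational $\alpha > 0$ outside one null set. By \eqref{Eqn:Grid},
\[
\big| H_{\mu_n}(\cW \mid \cP_{\alpha k}) - H_{\mu_n}(\cW \mid \cP_{\alpha' k}) \big| \leq C(1 + |\alpha - \alpha'| k).
\]
So the convergence is locally uniform on $[0,\infty)$. Taking $\alpha = 0$ shows that $k^{-1} H_{\mu_n}(\cW) \to h$.

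Suppose now that $\mu$ is hyperbolic. In the notation of Proposition \ref{Prop:Lower}, the numbers $\mu(v^+)/C_0$, $v \in \cP_k$, have sum at most one. Gibbs' inequality gives
\[
H_{\mu_n}(\cP_k) \leq \log C_0 - \int \log\mu(B(y,e^{-k})) \, d\mu_n(y).
\]
By \eqref{Eqn:BPS} and Lemma \ref{Lemma:Balls} for the trivial partition, this is at most $k\dim\mu + o(k)$.

For the reverse inequality, choose a positive integer $A$ such that $1/A$ is smaller than the absolute value of every exponent. Then $\Phi^\pm(1/A) = h - \delta^\pm/A$. Let $\cW^\pm = \bigvee_{0 \leq j < Ak/r} f^{\mp jr}\cP_s$. We apply the first part of the theorem to $f$ and to $f^{-1}$ with horizon $Ak$, and to $f$ with horizon $2Ak-r$. Reversing or shifting time only changes the sequence $a_n$. We obtain
\begin{align*}
H_{\mu_n}(\cW^\pm \mid \cP_k) &= Akh - k\delta^\pm + o(k), \\
H_{\mu_n}(\cW^+ \vee \cW^-) &= 2Akh + o(k).
\end{align*}
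Consequently
\begin{align*}
H_{\mu_n}(\cP_k) &\geq H_{\mu_n}(\cW^+ \vee \cW^-) - H_{\mu_n}(\cW^+ \mid \cP_k) - H_{\mu_n}(\cW^- \mid \cP_k) \\
&= k(\delta^+ + \delta^-) + o(k),
\end{align*}
and \eqref{Eqn:BPS} completes the proof.
\end{proof}

\section{Consistency of the estimators} \label{Sect:MainProof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Let $m,r,s,k$ be as in Definition \ref{Defn:Estimators}. Then $m \to \infty$ and, for large $n$, $\omega_n \leq e^{-m^5}$. The sequences $r,s,k$ satisfy the hypotheses of Theorem \ref{Thm:Entropy}. Fix $A \geq 1$ and let $0 \leq \alpha \leq A$. All bounds below are uniform in $\alpha$.

Each estimator is $k^{-1}$ times an entropy or a difference of two entropies. Each of these is the entropy of a vector of at most $m(k/r+1) \leq 2m^3$ labels $\lfloor e^t z_j \rfloor$, with $j < k$ and $0 \leq t \leq Ak$.

We first replace $\hat\eta_n$ by $\eta_n$. By Theorem \ref{Thm:Deconv}, for large $n$ there are a coupling $(z,z')$ of these laws and a constant $c_n$ such that
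\[
|z_j - z'_j - c_n| \leq e^{-Ak} \quad \text{for all } j < k,
\]
except on an event of probability at most $2^k e^{Ak}\omega_n \leq e^{(A+1)m^4 - m^5}$. Off this event, each label of either sequence determines the corresponding label of the other up to four possibilities. Both sequences lie in $[-B,B]^{\N}$ after enlarging $B$, so each label takes at most $Ce^{Ak}$ values. By \eqref{Eqn:Fano}, corresponding entropies under the two laws differ by $O(m^3) = o(k)$.

Next we replace $G^{-1}\cC_t$ by $\cP_t$. Work on $\supp\mu$ and take $m \geq m_0$. By (A2), an atom of $G^{-1}\cC_t$ has diameter at most $Ce^{-t}$, so it meets a bounded number of atoms of $\cP_t$. In the other direction, take a constant $c$ so large that each of the first $m$ coordinates of $G$ varies by less than $e^{-t}$ on an atom of $\cP_{t+cm}$. Such an atom meets at most $2^m$ atoms of $G^{-1}\cC_t$. By \eqref{Eqn:Grid}, an atom of $\cP_t$ therefore meets at most $e^{Cm}$ atoms of $G^{-1}\cC_t$. Each entropy involves at most $k/r+1$ translates of these partitions, so the replacement changes it by $O(mk/r) = o(k)$.

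Let $\mu_n = n^{-1}\sum_{j<n}\delta_{f^j x}$, so that $\eta_n = G_*\mu_n$. We have shown that
\begin{align*}
\hat\Phi_n^+(\alpha) &= k^{-1} H_{\mu_n}(\cW \mid \cP_{\alpha k}) + o(1), \\
\hat\Phi_n^-(\alpha) &= k^{-1} H_{f^{k-r}_*\mu_n} \Big( \bigvee_{0 \leq j < k/r} f^{jr}\cP_s \, \Big| \, \cP_{\alpha k} \Big) + o(1), \\
\widehat{\dim}_n &= k^{-1} H_{\mu_n}(\cP_k) + o(1).
\end{align*}
Theorem \ref{Thm:Entropy}, applied to $f$ and to $f^{-1}$, gives all three assertions.
\end{proof}

\appendix

\section{Proofs of the negative results}

\begin{proof}[Proof of Proposition \ref{Prop:Limits}]
(1) Consider the rotation by $\theta \in [1/5,1/3]$ with $g(y) = \cos 2\pi y$. Condition (A2) holds with $m_0 = 2$. Draw $x$ uniformly from the circle. For any estimator $\hat d_n$, the function $\theta \mapsto \PP_\theta(\hat d_n > 1/2)$ is continuous, because the noise is Gaussian. For irrational $\theta$, the only invariant measure is Lebesgue measure, which has dimension one. For rational $\theta$, every $x$ is an atom of an ergodic measure of dimension zero. Consistency would make the indicator of the irrationals a pointwise limit of continuous functions, contrary to Baire's theorem.

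\smallskip
(2) Let $f$ be the automorphism $\left(\begin{smallmatrix} 2 & 1 \\ 1 & 1 \end{smallmatrix}\right)$ of the torus, with exponents $\pm\lambda$ and Lebesgue measure $\mu$. Let $g$ be a smooth function satisfying (A2), which exists by \cite{SYC}, normalized so that $g(0) = 0$. Draw $x$ from $\mu$, take i.i.d.\ standard Gaussian noise, and define $Y_j$ for all $j \in \Z$. We claim that $Y$ is strongly mixing at an exponential rate.

Let $E$ and $E'$ be events depending on $(Y_j)_{j \leq 0}$ and $(Y_j)_{j \geq n}$, where $n \geq 1$. Put $a(x) = \PP(E \mid x)$ and $b(x) = \PP(E' \mid x)$. The events are independent given $x$, so their covariance equals $\Cov_\mu(a,b)$. The total variation distance between two translates of the noise is at most the $\ell^2$ distance between the translations. Hence $a$ is $C$-Lipschitz along the unstable direction $e_u$, and $b$ is $Ce^{-\lambda n}$-Lipschitz along the stable direction $e_s$.

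For $v \in \Z^2 \setminus \{0\}$, the product $|v \cdot e_u| \, |v \cdot e_s|$ is a fixed positive multiple of the nonzero integer $|v_1^2 - v_1v_2 - v_2^2|$. Parseval's identity and the Cauchy--Schwarz inequality give
\[
|\Cov_\mu(a,b)| \leq C \|\partial_{e_u} a\|_2 \, \|\partial_{e_s} b\|_2 \leq Ce^{-\lambda n},
\]
which proves the claim. Thus $Y$ is itself an admissible noise process, and the same data arise by adding it to the zero signal of the fixed point. A consistent estimator would converge almost surely both to $\lambda$ and to zero.

\smallskip
(3) Call a compact set $\Sigma \subset \R^{\Z}$ \emph{$b$-regular} if it is invariant under the shift and its inverse, and
\[
\max_{j=-1,2} |z_j - z'_j| \leq b \max_{j=0,1} |z_j - z'_j| \qquad \text{for } z,z' \in \Sigma .
\]
The map $z \mapsto (z_0,z_1)$ conjugates the shift on such a set to a bi-Lipschitz homeomorphism of a compact planar set. The first coordinate satisfies (A2) with $m_0 = 2$.

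Let $\Sigma_*$ consist of the sequences $u_j = \sum_{l \in \Z} 5^{-|l|} a_{j+l}$ with $a \in \{0,1\}^{\Z}$. Then $0 \leq u_j - a_j \leq 1/2$ and $5(u_{j-1} + u_{j+1}) = 26u_j - 24a_j$. Considering separately whether two sequences have the same $(a_0,a_1)$, we see that $\Sigma_*$ is $7$-regular. Fair coin tossing induces on $\Sigma_*$ a Bernoulli measure of entropy $\log 2$.

Suppose that $\Sigma$ is finite and $b$-regular with $b < 8$. Its points have distinct pairs $(z_0,z_1)$. Hence, for small $\delta > 0$, the map $(z,u) \mapsto z + \delta u$ is injective on $\Sigma \times \Sigma_*$, and its image is $b'$-regular for some $b' < 8$.

Assume that a consistent estimator $\tilde h_n$ exists. For a stationary signal law $\nu$, let $p_n(\nu)$ be the probability that $\tilde h_n > 1/2$. This is weakly continuous in $\nu$. We construct periodic orbits $\Sigma_j$, each $b$-regular for some $b < 8$, and times $n_1 < n_2 < \cdots$, such that the uniform law $\nu_j$ on $\Sigma_j$ satisfies
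\[
p_{n_l}(\nu_j) > 1/2 \qquad \text{for } 1 \leq l \leq j .
\]

Start with $\Sigma_0 = \{0\}$. Given $\Sigma_j$, choose $\delta \leq 2^{-j}$ so small that the preceding observation applies, and that these inequalities persist for the law of $z + \delta u$, where $z \sim \nu_j$ and $u$ is an independent Bernoulli point of $\Sigma_*$. This law is ergodic and has entropy $\log 2 > 1/2$. By consistency it also satisfies $p_{n_{j+1}} > 1/2$ for some $n_{j+1} > n_j$. Now replace the law of $u$ by the uniform law on a periodic orbit of a new, large prime period, close enough to preserve all $j+1$ inequalities. The periods are coprime, so the resulting sums form a single periodic orbit $\Sigma_{j+1}$.

The laws $\nu_j$ converge to a law $\nu$ carried by an $8$-regular set. This law is a factor of the rotation on a product of cyclic groups of distinct prime orders, so it is ergodic and has zero entropy. Yet $p_{n_l}(\nu) \geq 1/2$ for every $l$, which contradicts consistency.
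\end{proof}

\begin{thebibliography}{99}

\bibitem{BPS} L. Barreira, Ya. Pesin, and J. Schmeling, Dimension and product structure of hyperbolic measures, \emph{Ann. of Math.} 149 (1999).

\bibitem{BR} S. Ben Ovadia and F. Rodriguez Hertz, Neutralized local entropy and dimension bounds for invariant measures, arXiv:2302.10874.

\bibitem{DK} M. Denker and G. Keller, Rigorous statistical procedures for data from dynamical systems, \emph{J. Statist. Phys.} 44 (1986).

\bibitem{DQ} C. Dong and Q. Qiao, On $r$-neutralized entropy: entropy formula and existence of measures attaining the supremum, arXiv:2408.02397.

\bibitem{DN} T. Downarowicz and S. Newhouse, Symbolic extensions and smooth dynamical systems, \emph{Invent. Math.} 160 (2005).

\bibitem{ER} J.-P. Eckmann and D. Ruelle, Ergodic theory of chaos and strange attractors, \emph{Rev. Modern Phys.} 57 (1985).

\bibitem{Fa} J. D. Farmer, Information dimension and the probabilistic structure of chaos, \emph{Z. Naturforsch. A} 37 (1982).

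\bibitem{GLL} \'E. Gassiat, S. Le Corff, and L. Leh\'ericy, Identifiability and consistent estimation of nonparametric translation hidden Markov models with general state space, \emph{J. Mach. Learn. Res.} 21 (2020).

\bibitem{GLL2} \'E. Gassiat, S. Le Corff, and L. Leh\'ericy, Deconvolution with unknown noise distribution is possible for multivariate signals, \emph{Ann. Statist.} 50 (2022).

\bibitem{GR} \'E. Gassiat and J. Rousseau, Nonparametric finite translation hidden Markov models and extensions, \emph{Bernoulli} 22 (2016).

\bibitem{GP} P. Grassberger and I. Procaccia, Measuring the strangeness of strange attractors, \emph{Physica D} 9 (1983).

\bibitem{GH} Y. Gutman and M. Hochman, On processes which cannot be distinguished by finite observation, \emph{Israel J. Math.} 164 (2008).

\bibitem{La} S. P. Lalley, Beneath the noise, chaos, \emph{Ann. Statist.} 27 (1999).

\bibitem{LN} S. P. Lalley and A. B. Nobel, Denoising deterministic time series, \emph{Dyn. Partial Differ. Equ.} 3 (2006).

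\bibitem{LY} F. Ledrappier and L.-S. Young, The metric entropy of diffeomorphisms, Parts I and II, \emph{Ann. of Math.} 122 (1985), 509--539 and 540--574.

\bibitem{Ma} R. Ma\~n\'e, A proof of Pesin's formula, \emph{Ergodic Theory Dynam. Systems} 1 (1981).

\bibitem{MMNP} K. McGoff, S. Mukherjee, A. Nobel, and N. Pillai, Consistency of maximum likelihood estimation for some dynamical systems, \emph{Ann. Statist.} 43 (2015).

\bibitem{MMP} K. McGoff, S. Mukherjee, and N. Pillai, Statistical inference for dynamical systems: a review, \emph{Stat. Surv.} 9 (2015).

\bibitem{MN} K. McGoff and A. B. Nobel, Variational analysis of inference from dynamical systems, arXiv preprint (2016).

\bibitem{MN2} K. McGoff and A. B. Nobel, Empirical risk minimization and complexity of dynamical models, \emph{Ann. Statist.} 48 (2020).

\bibitem{MM} M. E. Mera and M. Mor\'an, Convergence of the Eckmann and Ruelle algorithm for the estimation of Liapunov exponents, \emph{Ergodic Theory Dynam. Systems} 20 (2000).

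\bibitem{OW1} D. Ornstein and B. Weiss, How sampling reveals a process, \emph{Ann. Probab.} 18 (1990).

\bibitem{OW2} D. Ornstein and B. Weiss, Entropy is the only finitely observable invariant, \emph{J. Mod. Dyn.} 1 (2007).

\bibitem{SYC} T. Sauer, J. A. Yorke, and M. Casdagli, Embedology, \emph{J. Statist. Phys.} 65 (1991).

\bibitem{Se} R. J. Serinko, A consistent approach to least squares estimation of correlation dimension in weak Bernoulli dynamical systems, \emph{Ann. Appl. Probab.} 4 (1994).

\bibitem{Sh} P. C. Shields, \emph{The Ergodic Theory of Discrete Sample Paths}, Amer. Math. Soc., 1996.

\bibitem{Sm} R. L. Smith, Estimating dimension in noisy chaotic time series, \emph{J. Roy. Statist. Soc. Ser. B} 54 (1992).

\bibitem{Ta} F. Takens, Detecting strange attractors in turbulence, in \emph{Lecture Notes in Math.} 898, Springer, 1981.

\bibitem{Th} P. Thieullen, Fibr\'es dynamiques. Entropie et dimension, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 9 (1992).

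\end{thebibliography}

\end{document}
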